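\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\HH{\mathbb{H}}
\newcommand\opa{\bar\partial}
\newcommand\cO{\mathscr{O}}
\newcommand\cD{\mathscr{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\an{\mathrm{an}}
\newcommand\Dh{\mathrm{D}^{b}_{\mathrm{hol}}}
\newcommand\RG{\mathrm{R}\Gamma}
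\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Riemann--Hilbert theorem for projective CR manifolds]
{A Riemann--Hilbert theorem\\ for projective CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact generic $q$-pseudoconcave $CR$ submanifold, of any
codimension, of a projective manifold $X$. We show that in degrees less than
$q$ the tangential Cauchy--Riemann cohomology of $M$, with values in all
vector bundles of $X$, is computed by a single regular holonomic complex of
$\cD_X$-modules, and that this complex is determined by topology. It follows
that a Lefschetz condition on $M$ characterizes the validity of Serre's
theorems on $M$, and also the stability, under polarized $CR$ deformations,
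of $M$ and its pullbacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the analysis on compact pseudoconcave $CR$
submanifolds of projective manifolds. We ask what their tangential
Cauchy--Riemann cohomology is, and when their embeddings survive a
deformation of the $CR$ structure. The first question has a topological
answer.

\begin{thm}\label{main}
Let $X$ be a projective manifold and $M$ a compact generic $q$-pseudoconcave
$CR$ submanifold of $X$, with $q\geq1$. There is a complex $\cN_M$ of
algebraic $\cD_X$-modules, whose cohomology is regular holonomic and lies in
degrees $0,\dots,q-1$, with the following properties.
\begin{enumerate}
\item For every holomorphic vector bundle $F$ on $X$, the $\opa_M$-cohomology
of $F$ is
\[
H^j(M,F)\simeq\HH^j(X,F\otimes_{\cO_X}\cN_M),\qquad 0\leq j<q .
\]
\item For every constructible complex $\cP$ on $X$ with perverse cohomology
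in degrees $>-q$, there is an isomorphism, natural in $\cP$,
\[
\Hom(\Sol(\cN_M),\cP)\simeq\HH^0(M,\cP|_M).
\]
\end{enumerate}
\end{thm}

Property (2) involves only the position of the closed set $M$ relative to the
algebraic stratifications of $X$. By Yoneda's lemma and the Riemann--Hilbert
correspondence it determines $\cN_M$. Hence it determines all the groups in
(1), among them $H^{p,j}(M)=H^j(M,\Omega^p_X)$.

For the second question, call a deformation of $M$ \emph{polarized} if some
ample line bundle of $X$ deforms along with it. This is necessary for the
projective embedding to deform. Call $M$ \emph{stable} in $X$ if its small
polarized deformations embed, close to $M$, in projective manifolds close to
$X$. Precise definitions are in \S\ref{secnot}.

\begin{thm}\label{stab}
Let $M$ be a compact generic $2$-pseudoconcave $CR$ submanifold of type
$(n,k)$ of a projective manifold $X$. The following are equivalent.
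\begin{enumerate}
\item $H^i(X\setminus M,\cG)=0$ for every constructible sheaf $\cG$ on $X$
and every $i\geq\dim_\C\supp\cG+n+k-2$.
\item For every holomorphic submersion $X'\to X$ of projective manifolds, the
preimage $M'$ of $M$ is stable in $X'$, and every $CR$ section of
$T_{X'}|_{M'}$ extends to a holomorphic vector field on $X'$.
\end{enumerate}
In particular, $(1)$ implies that $M$ is stable in $X$.
\end{thm}

Condition (1) is also equivalent to Serre's theorems on $M$ in degrees $0$
and $1$ (Theorem~\ref{vanish}). If $X$ is Fano, all deformations are polarized
(Theorem~\ref{Fano}). The examples of \S\ref{secex} show that (1) cannot be
tested on constant, or even locally constant, sheaves. We do not claim that
(1) follows from the stability of $M$ alone.

\medskip
Let us place these results among earlier ones. That pseudoconcavity makes
cohomology finite dimensional in low degrees goes back to Andreotti and
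Grauert \cite{AG}, and for $CR$ manifolds to Hill and Nacinovich \cite{HN1}.
In degree zero much more is known. By the method of Siegel and Andreotti
\cite{A}, $CR$ meromorphic functions on $M$ are algebraic, and a compact
connected pseudoconcave $CR$ submanifold of type $(n,k)$ of a projective
space lies in a projective variety of dimension $n+k$ \cite{HN2}. Normalizing
and resolving this variety, one sees that Theorem~\ref{main} covers every such
submanifold. The sections of $\cH^j(\cN_M)$ are cohomology classes of $M$ with
poles on a divisor. The theorem says that they satisfy maximally
overdetermined Fuchsian systems, and this is what replaces algebraicity in
higher degree.

Embeddings of strictly pseudoconvex $CR$ manifolds can be unstable \cite{CL},
although hypersurfaces of $\C^2$ are stable under embeddable deformations
\cite{L}. In the pseudoconcave case, stability was proved under the
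hypothesis $H^1(M,T_X)=0$ by Polyakov \cite{P}, for regular $3$-pseudoconcave
$M$, and by Laurent-Thi\'ebaut \cite{LT}, for horizontal deformations of
$2$-pseudoconcave $M$. Our starting point is the paper of Brinkschulte, Hill
and Nacinovich \cite{BHN}. They make no cohomological assumption, but require
the deformation to be trivial to infinite order along an ample divisor. This
allows them to use negative line bundles, whose first cohomology vanishes.
For positive bundles it need not vanish. Our results identify the
obstruction, and remove the condition along the divisor when the obstruction
is absent.

The model for Theorem~\ref{main} is the work of Barth \cite{Ba} and Ogus
\cite{O1,O2}, who related the coherent cohomology of neighbourhoods of a
subvariety of $\CP^N$ to its topology. The idea of letting differential
operators act on cohomology is taken from Ogus. On $\CP^N$ the resulting
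modules are controlled by homogeneity. On a general $X$ they can have
singularities and infinite monodromy. We control them by a Siegel type
estimate and Bernstein's criterion for holonomicity \cite{Be}. Regularity is
then deduced from the irregular Riemann--Hilbert correspondence
\cite{DK1,I}; it is not needed for Theorem~\ref{stab}.

\section{Preliminaries and notation}\label{secnot}

\subsection{Pseudoconcave $CR$ manifolds}
Projective manifolds are connected. Throughout, $X$ is a projective manifold
of dimension $N=n+k$, $L$ is an ample line bundle on $X$, and $M\subset X$ is
a nonempty smooth compact generic $CR$ submanifold of $CR$ dimension $n$ and
codimension $k\geq1$. We assume that $M$ is \emph{$q$-pseudoconcave}, with
$q\geq1$: the scalar Levi form at every nonzero characteristic covector has
at least $q$ positive and $q$ negative eigenvalues. We write $H^j(M,F)$ for
the cohomology of the complex of smooth tangential $(0,j)$-forms with values
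in $F$.

We use two known facts.

\smallskip\noindent
(A) \emph{Every germ of a smooth $CR$ function on $M$ is the restriction of a
unique germ of a holomorphic function on $X$. For $0<j<q$, every germ of a
smooth $\opa_M$-closed $(0,j)$-form is exact} \cite{BP,AH,N}.

\smallskip
The tangential complex consists of fine sheaves. So (A) implies that the
natural map
\begin{equation}\label{sheafcoh}
H^j(M,\cO^{\an}(F)|_M)\longrightarrow H^j(M,F)
\end{equation}
is bijective for $j<q$ and injective for $j=q$. Here $|_M$ is the restriction
of sheaves.

\smallskip\noindent
(B) \emph{On a compact abstract $q$-pseudoconcave $CR$ manifold, the
$(0,j)$-forms with values in a $CR$ line bundle satisfy, for $j<q$ and
$s\geq0$, the Sobolev estimates}
\begin{equation}\label{subell}
\|v\|_{s+1/2}\leq C_s\big(\|\opa_Mv\|_s+\|\opa_M^*v\|_s+\|v\|_0\big),
\end{equation}
\emph{and the Hodge decomposition holds in these degrees} \cite{HN1},
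\cite[\S5.2]{BHN}.

\subsection{$\cD$-modules and constructible sheaves}
The sheaves $\cO_X$ and $\cD_X$ are algebraic and live on the Zariski
topology. Constructible sheaves are sheaves of $\C$-vector spaces for the
classical topology, constructible with respect to an algebraic
stratification. We write $H^j(X,M;\cP)=\HH^j_c(X\setminus M,\cP)$ for
relative cohomology.

Let $\Dh(X)$ be the bounded derived category of complexes of $\cD_X$-modules
with holonomic cohomology, and
\[
\Sol(\cM)=\mathrm{R}\cH om_{\cD_X^{\an}}(\cM^{\an},\cO_X^{\an}).
\]
We shift the perverse t-structure so that local systems on $X$, placed in
degree $0$, are perverse. The following facts can be found in \cite{HTT}.

\smallskip\noindent
(C) \emph{The functor $\Sol$ takes nonzero holonomic modules to nonzero
perverse sheaves. It is an anti-equivalence from regular holonomic complexes
to constructible complexes} (Kashiwara, Mebkhout).

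\smallskip
In particular $\cM\in\Dh(X)$ lies in degrees $\leq a$ if and only if
$\Sol(\cM)$ lies in perverse degrees $\geq-a$.

\smallskip\noindent
(D) \emph{Let $E$ be a module over the Weyl algebra
$\C\langle x_1,\dots,x_N,\partial_1,\dots,\partial_N\rangle$. Suppose that $E$
is an increasing union of finite dimensional subspaces $\Gamma_m$, $m\geq0$,
with $x_i\Gamma_m+\partial_i\Gamma_m\subseteq\Gamma_{m+1}$. If
$\dim\Gamma_m=O(m^N)$, then $E$ is finitely generated and holonomic. If
$\dim\Gamma_m=o(m^N)$, then $E=0$} (Bernstein \cite{Be}).

\subsection{Deformations}
A \emph{deformation} of $M$ is a family $\{M_t\}$ of abstract $CR$ structures
of type $(n,k)$ on $M$, smooth in the real parameter $t$, where $M_0$ is the
induced structure.

\begin{defn}
A deformation is \emph{polarized} if, for some ample $L$ on $X$, there is a
smooth family of $CR$ line bundles $L_t$ on $M_t$ with $L_0=L|_M$.

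We say that $M$ is \emph{stable} in $X$ if for every polarized deformation
there are an embedding $X\subseteq\CP^\nu$ and, for small $t$, complex
submanifolds $X_t\subseteq\CP^\nu$ and generic $CR$ embeddings
$f_t:M_t\to X_t$ with the following property. As $t\to0$, $X_t$ tends to $X$
in the Hilbert scheme (with its classical topology), and $f_t$ tends to the
inclusion in $\cC^\infty$.
\end{defn}

As in \cite[\S3.2]{BHN}, a $CR$ line bundle is a smooth line bundle with an
integrable $\opa_M$-operator. It need not be locally $CR$ trivial.

\section{$\opa_M$-cohomology with poles}\label{secpoles}

\subsection{A growth estimate}
Fix a Riemannian metric on $X$. Let $B(x,\delta)$ denote its balls, and put
$V(x,\delta)=M\cap B(x,\delta)$.

\begin{lem}\label{local}
For every $\delta>0$ there is $\delta'>0$ such that, for all $x\in M$:
\begin{itemize}
\item every $CR$ function on $V(x,\delta)$ agrees on $V(x,\delta')$ with a
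holomorphic function on $B(x,\delta')$;
\item for $0<j<q$, every $\opa_M$-closed $(0,j)$-form on $V(x,\delta)$ has a
primitive on $V(x,\delta')$.
\end{itemize}
In both problems, for every continuous seminorm $p$ on the solutions there is
a continuous seminorm $p'$ on the data such that each datum with $p'<1$ has a
solution with $p<1$.
\end{lem}

\begin{proof}
Fix $y\in M$. By (A), the Fr\'echet space of data on $V(y,\delta/2)$ is the
union, over integers $l\geq2/\delta$, of the projections of the Fr\'echet
spaces of pairs consisting of a datum and a solution on the ball of radius
$1/l$ about $y$. By the theorems of Baire and Banach one of these
projections, say for $l=l(y)$, is onto and open. Cover $M$ by finitely many
balls $B(y,1/(2l(y)))$, and let $\delta'$ be the least of their radii.
\end{proof}

For $k=1$ the next bound also follows from the Morse inequalities of
\cite{HM}. We extend Siegel's counting argument to higher degrees.

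\begin{prop}\label{growth}
For $j<q$ we have $\dim H^j(M,L^m)=O(m^N)$ as $m\to+\infty$.
\end{prop}

\begin{proof}
All constants below are independent of $m\geq1$. Choose $\delta_0$ such that
$L$ is trivial on every ball of radius $2\delta_0$. Then choose
$\delta_1,\dots,\delta_{j+1}$ such that $2\delta_{i+1}\leq\delta_i$ and
Lemma~\ref{local} holds for $(\delta,\delta')=(\delta_i,2\delta_{i+1})$.
Choose $\eta\leq\delta_{j+1}/2$ so small that every $x\in M$ is the centre of
a coordinate polydisc $P_x$ with
\[
B(x,\eta)\subseteq\tfrac12P_x,\qquad \overline{P_x}\subseteq B(x,\delta_{j+1}).
\]
Cover $M$ by finitely many sets $V_a=V(x_a,\eta)$. Let $\{\chi_a\}$ be a
subordinate partition of unity and $e_a$ a holomorphic frame of $L$ on
$B(x_a,2\delta_0)$. On $L^m$-valued forms we use the Hilbert norm
\[
\|\alpha\|^2=\sum\nolimits_a\|\chi_ae_a^{-m}\alpha\|_s^2,
\]
where the integer $s$ will be fixed below.

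Let $\alpha$ be a closed $L^m$-valued $(0,j)$-form. For $0\leq i\leq j$ and
each $A=(a_0,\dots,a_i)$ with $V_{a_0}\cap\dots\cap V_{a_i}\neq\emptyset$, we
define a closed $(0,j-i)$-form $c_A$ on $V(x_{a_0},\delta_i)$. For $i=0$ put
$c_A=\alpha$. If $i<j$, solve $\opa_Mu_A=c_A$ on $V(x_{a_0},2\delta_{i+1})$
and put
\[
c_{a_0\dots a_{i+1}}=\sum\nolimits_h(-1)^h\,u_{a_0\dots\widehat{a_h}\dots a_{i+1}} .
\]
This is defined on $V(x_{a_0},\delta_{i+1})$ because $2\eta\leq\delta_{i+1}$.
For $i=j$ the $c_A$ are $CR$ sections, and they extend holomorphically to a
neighbourhood of $\overline{P_{x_{a_0}}}$. They form a \v Cech cocycle
corresponding to $\alpha$. Therefore $\alpha$ is cohomologous, up to a sign
depending only on $j$, to
\[
\beta=\sum\nolimits_A c_A\,\chi_{a_0}\,\opa_M\chi_{a_1}\wedge\dots\wedge\opa_M\chi_{a_j}.
\]

This construction has a fixed finite number of steps. In the frames $e_a^m$,
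each step is a scalar problem which does not depend on $m$. A change of frame
multiplies a given $\cC^l$-seminorm by at most $C^m$. We apply the last
assertion of Lemma~\ref{local}, starting from the last step and going
backwards. We obtain $s$ and $C_1$ such that, if $\|\alpha\|\leq1$, the
choices can be made with
\[
|e_{a_0}^{-m}c_A|\leq C_1^m\quad\text{on }P_{x_{a_0}},\qquad A=(a_0,\dots,a_j).
\]

Replace each function $e_{a_0}^{-m}c_A$ by its Taylor polynomial of degree
$<d$. By Cauchy's inequalities on $\frac12P_{x_{a_0}}$, this changes $\beta$
by at most $C_2^m(3/4)^d$ in norm. The new form belongs to a space $E_d$ which
does not depend on $\alpha$ and has dimension at most $C_3d^N$. Take $d=C_4m$,
with $C_4$ an integer so large that the error is at most $1/2$.

Let $Q$ be the quotient of the Hilbert completion of the smooth $(0,j)$-forms
by the closure of the exact forms. Harmonic forms are $L^2$-orthogonal to
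exact forms, so by (B) the space $H^j(M,L^m)$ injects into $Q$. We have shown
that each of its elements of norm $<1$ lies within $1/2$ of the image of
$E_d$. So none of its nonzero elements is orthogonal to that image, and
$\dim H^j(M,L^m)\leq\dim E_d\leq C_3(C_4m)^N$.
\end{proof}

\subsection{A complex of $\cD_X$-modules}
Let $K$ be either $M$ or $X$, and let $\iota$ be the inclusion of $K$ in $X$
endowed with the Zariski topology. Let $\cE^j$ be the restriction to $K$ of
the sheaf of smooth $(0,j)$-forms of $X$. Holomorphic differential operators
act on the coefficients of these forms and commute with $\opa$. Thus
$\cE^\bullet$ is a fine resolution of $\cO^{\an}|_K$ by
$\iota^{-1}\cD_X$-modules.

The affine sets $X_f=\{f\neq0\}$, where $0\neq f\in H^0(X,L^a)$ and $a\geq1$,
form a basis of the Zariski topology. Let $\cA_K^j$ be the quasi-coherent
sheaf associated with the graded module
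$\bigoplus_m\Gamma(K,\cE^j\otimes L^m)$. As $K$ is compact,
\[
\cA_K^j(X_f)=\varinjlim_m\Gamma(K,\cE^j\otimes L^{am})=\Gamma(K,\cE^j(*f)).
\]
Here the transition maps are the multiplications by $f$, and $(*f)$ denotes
localization along $\{f=0\}$. Algebraic vector fields on $X_f$ have poles of
finite order, so they act on $\cE^j(*f)$. Hence $\cA_K=\cA_K^\bullet$ is a
complex of quasi-coherent $\cD_X$-modules. By Serre's theorems
$\cO_X\to\cA_X$ is a quasi-isomorphism, and by \eqref{sheafcoh}
\begin{equation}\label{poles}
\cH^j(\cA_M)(X_f)=\varinjlim_mH^j(M,L^{am}),\qquad j<q .
\end{equation}

\begin{prop}\label{adj}
For every vector bundle $F$ on $X$ and every bounded complex $\cM$ of
$\cD_X$-modules with coherent cohomology, there are natural isomorphisms
\begin{align}
\RG(X,F\otimes\cA_K)&\simeq\RG(K,\cO^{\an}(F)|_K),\label{adj1}\\
\RHom_{\cD_X}(\cM,\cA_K)&\simeq\RG(K,\Sol(\cM)|_K).\label{adj2}
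\end{align}
They are compatible with restriction from $X$ to $M$.
\end{prop}

\begin{proof}
Restriction from $K$ to $K\cap X_f$ defines a morphism of complexes of
$\cD_X$-modules
\[
\epsilon:\cA_K\longrightarrow\iota_*\cE^\bullet\simeq\mathrm{R}\iota_*(\cO^{\an}|_K).
\]
Cover $X$ by finitely many sets $X_{f_i}$. The \v Cech complex of
$F\otimes\cA_K^j$ is obtained by applying $\Gamma(K,\cdot)$ to
\[
\bigoplus\nolimits_i(F\otimes\cE^j)(*f_i)\longrightarrow
\bigoplus\nolimits_{i<l}(F\otimes\cE^j)(*f_if_l)\longrightarrow\cdots .
\]
Near each point some $f_i$ is invertible, so this is a fine resolution of
$F\otimes\cE^j$. Hence $\RG(X,F\otimes\cA^j_K)=\Gamma(K,F\otimes\cE^j)$, and
$\epsilon$ induces \eqref{adj1}.

Let $\cC$ be the cone of $\epsilon$. We have just shown that, for all $F$,
\[
\RHom_{\cD_X}(\cD_X\otimes F^*,\cC)=\RG(X,F\otimes\cC)=0 .
\]
Every coherent $\cD_X$-module $\cM$ is a quotient of some $\cD_X\otimes F^*$,
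with coherent kernel $\cM_1$. Then
$\Hom(\cM,\cC[i])\simeq\Hom(\cM_1,\cC[i-1])$. Since $\cC$ is bounded below,
iteration shows that these groups vanish. The same then holds for bounded
complexes $\cM$. By adjunction,
\[
\RHom_{\cD_X}(\cM,\cA_K)\simeq\RHom_{\iota^{-1}\cD_X}(\iota^{-1}\cM,\cO^{\an}|_K).
\]
Coherent $\cD_X$-modules locally have resolutions by free modules of finite
rank. So the right hand side is $\RG(K,\Sol(\cM)|_K)$.
\end{proof}

Let $\cK$ be the cone of $\cO_X\to\cA_M$. The map $\cO_X\to\cH^0(\cA_M)$ is
injective, so $\cK$ has cohomology only in degrees $\geq0$, with
\[
\cH^0(\cK)=\cH^0(\cA_M)/\cO_X,\qquad \cH^j(\cK)=\cH^j(\cA_M)\quad(j>0).
\]
Taking the cone of the restriction from $X$ to $M$ in \eqref{adj2}, we get
\begin{equation}\label{rel}
\Hom(\cM,\cK[j])\simeq H^{j+1}(X,M;\Sol(\cM)),
\end{equation}
naturally in $\cM$.

\subsection{Holonomicity}

\begin{prop}\label{hol}
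For $j<q$ the modules $\cH^j(\cA_M)$ and $\cH^j(\cK)$ are holonomic. If the
cokernel of $H^j(X,L^m)\to H^j(M,L^m)$ has dimension $o(m^N)$, then
$\cH^j(\cK)=0$.
\end{prop}

\begin{proof}
The sets $W=X_f$ which admit an \'etale map $x=(x_1,\dots,x_N):W\to\C^N$ cover
$X$. Let $\partial_1,\dots,\partial_N$ be the coordinate vector fields on such
a $W$. Then $E=\cH^j(\cA_M)(W)$ is a module over the Weyl algebra.

By \eqref{poles}, $E$ is the increasing union of the images $E_m$ of
$H^j(M,L^{am})$. Its subspace $E_m$ consists of the classes with a pole of
order at most $m$ along the divisor of $f$. The $x_i$ and $\partial_i$ have
poles of finite order, so there is $b$ such that they map $E_m$ into
$E_{m+b}$ for all $m$. By Proposition~\ref{growth}, (D) applies to
$\Gamma_m=E_{bm}$. Hence $E$ is holonomic over the Weyl algebra.

The \'etale pullback $x^*E=\cO_X(W)\otimes_{\C[x]}E$ is then a holonomic
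$\cD_X(W)$-module. Multiplication $x^*E\to E$ is $\cD_X(W)$-linear and onto,
so $E$ is holonomic over $\cD_X(W)$. The same holds for its quotient
$\cH^j(\cK)(W)$.

The image of $E_m$ in $\cH^j(\cK)(W)$ is a quotient of the cokernel of
$H^j(X,L^{am})\to H^j(M,L^{am})$. The last assertion therefore follows from
the second part of (D).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $\cN_M=\tau^{\leq q-1}\cA_M$ be the truncation of $\cA_M$. It belongs to
$\Dh(X)$ by Proposition~\ref{hol}. The cone of $\cN_M\to\cA_M$ lies in degrees
$\geq q$. So \eqref{adj1} and \eqref{sheafcoh} give property (1). For the same
reason \eqref{adj2} gives a natural isomorphism
\begin{equation}\label{repr}
\Hom(\cM,\cN_M)\simeq\HH^0(M,\Sol(\cM)|_M)
\end{equation}
for all $\cM\in\Dh(X)$, regular or not, which lie in degrees $\leq q-1$.

The right hand side of \eqref{repr} does not see the Stokes data of $\cM$. We
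use this to show that $\cN_M$ is regular.

\begin{lem}\label{dil}
There is an autoequivalence $\sigma$ of the triangulated category $\Dh(X)$
such that $\Sol\circ\,\sigma\simeq\Sol$, and such that every $\cM$ with
$\sigma\cM\simeq\cM$ is regular.
\end{lem}

\begin{proof}
Enhanced ind-sheaves on $X$ are ind-sheaves on the bordered space
$X\times\R_\infty$, modulo those pulled back from $X$. We write $\tau$ for the
real variable. The exponential object $\mathbb{E}^{\psi}$ of a real function
$\psi$ is the ind-limit, as $c\to+\infty$, of the constant sheaves on
$\{\tau+\psi\geq c\}$. We use the following properties of the enhanced
solution functor $\Sol^{\mathrm E}$ on projective manifolds.
\begin{enumerate}
\item[(i)] It is fully faithful on $\Dh(X)$ and commutes with inverse images
\cite[\S9]{DK1}.
\item[(ii)] Its essential image consists of the algebraic $\C$-constructible
enhanced ind-sheaves \cite{I}. These are defined by a normal form of their
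cohomology objects along the strata of an algebraic stratification. After
blowing up and ramifying, they must be locally constant on the stratum and,
on small sectors along its boundary, direct sums of objects
$\mathbb{E}^{\re\varphi_i}$, where $\{\varphi_i\}$ is a good set of
meromorphic functions.
\item[(iii)] $\Sol\simeq\mathrm{sh}\circ\Sol^{\mathrm E}$, where
$\mathrm{sh}=\alpha\circ i_0^!\circ\mathrm{R}^{\mathrm E}$ is the
sheafification functor \cite{DK3}. Here $i_0$ is the inclusion of
$\{\tau=0\}$, $\mathrm{R}^{\mathrm E}$ is the right adjoint of the quotient
functor, and $\alpha$ takes an ind-sheaf to its limit sheaf.
\item[(iv)] For a holonomic module on a curve, $\Sol^{\mathrm E}$ is on small
sectors at a point the sum of the $\mathbb{E}^{\re\varphi_i}$, where the
$\varphi_i$ are the exponential factors of the module. It determines their
polar parts \cite[\S5]{DK2}.
\end{enumerate}

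Direct image by the automorphism $(x,\tau)\mapsto(x,2\tau)$ is an
autoequivalence of the category of enhanced ind-sheaves. It is t-exact, it
commutes with inverse images and with cutting off by subsets of $X$, and it
takes $\mathbb{E}^{\re\varphi}$ to $\mathbb{E}^{\re2\varphi}$. If
$\{\varphi_i\}$ is a good set, so is $\{2\varphi_i\}$. By (i) and (ii) we
obtain an autoequivalence $\sigma$ of $\Dh(X)$, compatible with inverse images
by morphisms of projective manifolds. The dilation fixes $\{\tau=0\}$
pointwise, so (iii) gives $\Sol\circ\,\sigma\simeq\Sol$. By (C), $\sigma$ is
t-exact.

Suppose that $\sigma\cM\simeq\cM$, and let $g:C\to X$ be a morphism from a
smooth projective curve. Each cohomology module of the inverse image $g^*\cM$
is fixed by $\sigma$. By (iv), at each point of $C$ the finite set of polar
parts of its exponential factors is invariant under multiplication by $2$. So
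these polar parts vanish, and $g^*\cM$ is regular. By the curve criterion
\cite[Ch.~6]{HTT}, $\cM$ is regular.
\end{proof}

For $\cM\in\Dh(X)$ in degrees $\leq q-1$, the lemma and \eqref{repr} give
natural isomorphisms
\[
\Hom(\cM,\sigma^{-1}\cN_M)\simeq\Hom(\sigma\cM,\cN_M)
\simeq\HH^0(M,\Sol(\cM)|_M)\simeq\Hom(\cM,\cN_M).
\]
By Yoneda's lemma $\sigma\cN_M\simeq\cN_M$. Hence $\cN_M$ is regular.

Finally, a constructible complex in perverse degrees $>-q$ is $\Sol(\cM)$ for
a regular $\cM$ in degrees $\leq q-1$. By (C),
\[
\Hom(\Sol(\cN_M),\Sol(\cM))=\Hom(\cM,\cN_M).
\]
So \eqref{repr} is property (2), and Theorem~\ref{main} is proved. \qed

\begin{rmk}
The range $j<q$ cannot be enlarged. For a hyperquadric of Levi signature
$(q,q)$, the group $H^{0,q}(M)$ is an infinite dimensional Fr\'echet space.
The hypercohomology of a holonomic complex has at most countable dimension.
\end{rmk}

\section{Vanishing results}\label{secvan}

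\subsection{The Lefschetz condition}

\begin{defn}
We say that $M$ is \emph{$r$-Lefschetz} in $X$ if $H^j(X,M;\cP)=0$ for every
perverse sheaf $\cP$ on $X$ and every $j\leq r+1$.
\end{defn}

This is equivalent to
\begin{equation}\label{artin}
H^i(X\setminus M,\cG)=0\quad\text{for }\ i\geq\dim_\C\supp\cG+N-r-1
\end{equation}
and all constructible sheaves $\cG$. Indeed, by Verdier duality the definition
says that $\HH^i(X\setminus M,\cP)=0$ for $i\geq2N-r-1$ and all perverse
$\cP$. Equivalently, this holds for all complexes in perverse degrees $\leq0$.
These complexes are the successive extensions of the objects $\cG[d-N]$ with
$d\geq\dim_\C\supp\cG$. In particular, condition (1) of Theorem~\ref{stab}
says that $M$ is $1$-Lefschetz.

\begin{thm}\label{vanish}
Let $M$ be $q$-pseudoconcave and $0\leq r<q$. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is $r$-Lefschetz in $X$.
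\item[(b)] For every vector bundle $F$ on $X$, the restriction
$H^j(X,F)\to H^j(M,F)$ is bijective for $j\leq r$ and injective for $j=r+1$.
\item[(c)] For all large $m$, $H^0(M,L^m)=H^0(X,L^m)$ and $H^j(M,L^m)=0$ for
$1\leq j\leq r$.
\item[(d)] The dimensions of $H^0(M,L^m)/H^0(X,L^m)$ and of $H^j(M,L^m)$,
$1\leq j\leq r$, are $o(m^N)$.
\item[(e)] $\cH^0(\cN_M)=\cO_X$ and $\cH^j(\cN_M)=0$ for $1\leq j\leq r$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (e) says that $\cK$ lies in degrees $\geq r+1$. If so,
$\HH^j(X,F\otimes\cK)=0$ for $j\leq r$, and (b) follows from \eqref{adj1} and
\eqref{sheafcoh}. Serre's vanishing theorem on $X$ gives
(b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(d) is trivial, and
(d)$\Rightarrow$(e) is Proposition~\ref{hol}.

Every perverse sheaf is $\Sol(\cM)$ for a holonomic module $\cM$. So (e)
implies (a) by \eqref{rel}. Conversely, suppose that (e) fails. Let $j\leq r$
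be the least degree with $\cH^j(\cK)\neq0$, and put $\cM=\cH^j(\cK)$. This
module is holonomic, and the canonical morphism $\cM\to\cK[j]$ is not zero. By
\eqref{rel}, the perverse sheaf $\Sol(\cM)$ violates (a).
\end{proof}

\begin{rmk}
In the first degree $j<q$ with $\cH^j(\cK)\neq0$, only finitely many simple
perverse sheaves $\cP$ have $H^{j+1}(X,M;\cP)\neq0$. By \eqref{rel} they
correspond to simple submodules of $\cH^j(\cK)$, which has finite length.
\end{rmk}

\subsection{Manifolds with symmetries}
Symmetries of $X$ restrict the singularities of $\cN_M$, even when they do not
preserve $M$.

\begin{prop}\label{group}
Let a connected linear algebraic group $G$ act on $X$. The characteristic
varieties of the modules $\cH^j(\cN_M)$ consist of covectors conormal to
$G$-orbits.

If there are finitely many orbits and $r<q$, it suffices to test the
$r$-Lefschetz condition on perverse sheaves constructible with respect to the
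orbits. For a flag manifold the condition becomes $H^j(X,M;\C)=0$ for
$j\leq r+1$.
\end{prop}

\begin{proof}
Replacing $L$ by a power, we may assume that it is $G$-linearized. Each $v$ in
the Lie algebra of $G$ then acts on $L^m$ as a first order holomorphic
differential operator, and hence acts on $H^j(M,L^m)$.

Use the notation of the proof of Proposition~\ref{hol}. For
$\xi\in H^j(M,L^{am})$ we have
\[
v(\xi/f^m)=(v\xi)/f^m-m\,(vf/f)\,\xi/f^m .
\]
So the finitely generated $\cO_X(W)$-module $\cO_X(W)E_m$ is stable under the
vector field $v$. For large $m$ it generates $E$ over $\cD_X(W)$. Every term
of the resulting good filtration is stable under $v$. Hence the symbol of $v$
vanishes on the characteristic variety.

If the orbits are finite in number, they form a Whitney stratification, and
the sheaves $\Sol(\cH^j(\cK))$, $j<q$, are constructible with respect to it.
These are the only sheaves used in the proof of (a)$\Rightarrow$(e). On a flag
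manifold they are local systems, hence constant.
\end{proof}

\section{Examples}\label{secex}

\subsection{Lefschetz hypersurfaces}
Let $X\subseteq\CP^\nu$ have dimension $N\geq5$. Take generic homogeneous
coordinates $(z',z'')$ with $z'\in\C^3$, so that $Y=X\cap\{z'=0\}$ is smooth
of codimension $3$. Put $\rho=|z'|^2/|z''|^2$ and
$M=X\cap\{\rho=\varepsilon\}$, with $\varepsilon>0$ small. After rescaling the
normal directions, $M$ is close to the sphere bundle of $\cO_Y(1)^3$. So its
Levi form has signature $(2,N-3)$.

The complex Hessian of $\rho$ has at least $3$ positive eigenvalues on
$\{\rho<\varepsilon\}$. That of $1/\rho$ has at least $N-2\geq3$ on
$\{\rho>\varepsilon\}$. So $X\setminus M$ is $(N-2)$-complete. By \cite{AG}
and Serre duality, $H^j_c(X\setminus M,F)=0$ for $j\leq2$. By
Theorem~\ref{vanish}, $M$ is $1$-Lefschetz. Thus every projective manifold of
dimension at least $5$ contains manifolds satisfying condition (1) of
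Theorem~\ref{stab}.

\subsection{Locally constant coefficients do not suffice}
Let $X$ be the small resolution, with exceptional set $Z\simeq\CP^4$, of the
projective cone over $\CP^1\times\CP^4\subset\CP^9$. It is a toric Fano
manifold of dimension $6$. Define $Y$ and $M$ as above, with one of the
equations $z'=0$ cutting out the base of the cone. Then $M$ has Levi signature
$(2,3)$ and does not meet $Z$.

The manifold $M$ is an $S^5$-bundle over $Y$, and $Y$ is a three dimensional
linear section of $\CP^1\times\CP^4$. The latter is a deformation retract of
$X\setminus Z$, and $Z$ has real codimension $4$. Hence $\pi_i(X,M)=0$ for
$i\leq3$. So $H^j(X,M;\cP)=0$ for $j\leq3$ and every local system $\cP$ on
$X$. Nevertheless $M$ is not $1$-Lefschetz, because
$H^8(X\setminus M,\C_Z)\neq0$ violates \eqref{artin}.

\subsection{Every integral monodromy occurs}
Let $C$ be a projective manifold and $\pi_1(C)\to GL_l(\Z)$ any
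representation. Let $\pi:B\to C$ be the associated flat bundle with fibre
$\R^l/\Z^l$, and put $\mathbb V=R^1\pi_*\C$. We construct a $2$-pseudoconcave
hypersurface $M\subset X=C\times\CP^\nu$ with
\begin{equation}\label{mono}
\cH^0(\cN_M)=\cO_X,\qquad\cH^1(\cN_M)=\cO_X\otimes p^{-1}\mathbb V,
\end{equation}
where $p:X\to C$ is the projection.

Embed $B$ smoothly in some $\CP^a$. Then embed $\CP^a\times\CP^2$ in $\CP^\nu$
by the Segre map followed by a linear inclusion, with $\nu$ large. For
$c\in C$ let $\Sigma_c\subset\CP^\nu$ be the image of $B_c\times\CP^2$. Let
$M_c$ be the boundary of its Fubini--Study $\varepsilon$-neighbourhood. For
small $\varepsilon$, the set $M=\bigcup_c\{c\}\times M_c$ is a smooth
hypersurface and a fibre bundle over $C$.

Each $\Sigma_c$ is a union of projective planes. So at every point, $M_c$ is
touched from inside by the $\varepsilon$-neighbourhood of a plane. The
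boundary of that neighbourhood has two negative Levi eigenvalues, and hence so
does $M_c$. Along the normal spheres of $\Sigma_c$, the second fundamental
form of $M_c$ is positive definite. For large $\nu$ the tangent spaces of
these spheres contain complex planes. Thus $M$ is $2$-pseudoconcave.

We have $H^j(\CP^\nu,M_c;\C)=0$ for $j\leq1$ and
$H^2(\CP^\nu,M_c;\C)=\mathbb V_c$. For a holonomic module $\cM$ on $C$,
formula \eqref{rel} and the projection formula therefore give
\begin{gather*}
\Hom(p^*\cM,\cK)=0,\\
\Hom(p^*\cM,\cK[1])=\HH^0(C,\Sol(\cM)\otimes\mathbb V)=\Hom(\cM,\cO_C\otimes\mathbb V).
\end{gather*}
By Proposition~\ref{group} for $G=SL_{\nu+1}(\C)$, the solution complexes of
the regular modules $\cH^0(\cK)$ and $\cH^1(\cK)$ are locally constant along
the simply connected fibres of $p$. So these modules are pulled back from $C$,
and \eqref{mono} follows.

If $\mathbb V$ is irreducible and nontrivial, then $H^j(X,M;\C)=0$ for
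$j\leq2$. Yet for large $m$ the group
$H^1(M,L^m)=H^0(X,L^m\otimes p^{-1}\mathbb V)$ has dimension of order $m^N$.

\section{Proof of Theorem \ref{stab}}\label{secstab}

In this section $M$ is $2$-pseudoconcave.

\subsection{Stability}
The next lemma uses the method of \cite[\S5]{BHN}.

\begin{lem}\label{persist}
Let $\{M_t\}$ be a deformation of $M$ and $\{F_t\}$ a smooth family of $CR$
line bundles on it, with $H^1(M_0,F_0)=0$. Then $\dim H^0(M_t,F_t)$ is
constant for small $t$. Every $\phi\in H^0(M_0,F_0)$ is the $\cC^\infty$ limit
of sections $\phi_t\in H^0(M_t,F_t)$.
\end{lem}

\begin{proof}
For small $t$ we identify the underlying smooth bundles of forms. The
tangential operators $\opa_t$ then have coefficients depending smoothly on
$t$. The constants in \eqref{subell} depend only on finitely many derivatives
of the coefficients and on a lower bound for the relevant Levi eigenvalues. So
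they are uniform for small $t$; see \cite[\S5.3, \S5.4]{BHN}.

There are no harmonic $(0,1)$-forms for $t=0$. By \eqref{subell} and Rellich's
theorem, there is $C$ such that
\[
\|v\|_0\leq C(\|\opa_tv\|_0+\|\opa_t^*v\|_0)
\]
for all $(0,1)$-forms $v$ and all small $t$. Otherwise a sequence of
normalized counterexamples, with $t\to0$, would have a nonzero harmonic limit.

By Hodge theory, the closed form $g_t=\opa_t\phi$ therefore has a smooth
primitive $u_t$ with $\|u_t\|_0\leq C\|g_t\|_0$. Estimate \eqref{subell} in
degree $0$ gives $\|u_t\|_s\leq C'_s\|g_t\|_s$. Since $g_t\to0$ in
$\cC^\infty$, we can take $\phi_t=\phi-u_t$.

In particular the dimension does not drop. It does not increase either: by
\eqref{subell}, orthonormal systems in $H^0(M_t,F_t)$ subconverge, as $t\to0$,
to orthonormal systems in $H^0(M_0,F_0)$.
\end{proof}

Assume (1), so that $M$ is $1$-Lefschetz. We first treat $X'=X$. By
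Theorem~\ref{vanish}(b), $CR$ sections of $T_X|_M$ extend to $X$.

Let $(M_t,L_t)$ be a polarized deformation. After replacing $L$ by a power, we
may assume that it embeds $X$ in $\CP^\nu$ as a projectively normal
submanifold, and that $H^i(X,L^m)=0$ for $i,m\geq1$. Let $h$ be the Hilbert
polynomial of $X$. By Theorem~\ref{vanish}(b),
\[
\dim H^0(M,L^m)=h(m),\qquad H^1(M,L^m)=0\qquad(m\geq1).
\]
By Lemma~\ref{persist}, the homogeneous coordinates deform to $CR$ sections of
$L_t$. These define $CR$ maps $f_t:M_t\to\CP^\nu$ which tend to the inclusion.
For small $t$ they are $CR$ embeddings.

Let $S_m$ be the space of homogeneous polynomials of degree $m$, and $I_{m,t}$
the kernel of $f_t^*:S_m\to H^0(M_t,L_t^m)$. Fix $m$. For small $t$ this map
has rank at least $h(m)$ by continuity, and at most $h(m)$ by
Lemma~\ref{persist}. So $I_{m,t}$ has codimension $h(m)$. It tends to
$I_{m,0}$, which is the part of degree $m$ of the ideal of $X$. Clearly
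$S_1I_{m,t}\subseteq I_{m+1,t}$.

We now use Gotzmann's theorem \cite{G}. For one sufficiently large $m$, it
identifies the Hilbert scheme of $h$ with the scheme of pairs of subspaces
$I\subseteq S_m$ and $J\subseteq S_{m+1}$, of codimensions $h(m)$ and
$h(m+1)$, such that $S_1I\subseteq J$. The pair $(I,J)$ corresponds to the
subscheme defined by $I$.

Thus $I_{m,t}$ defines a subscheme $X_t\supseteq f_t(M)$, which tends to $X$
in the Hilbert scheme. For small $t$ it is smooth of dimension $n+k$. So
$f_t:M_t\to X_t$ is a generic $CR$ embedding, and $M$ is stable.

Now let $\pi:X'\to X$ be a submersion. Then $M'$ is generic, and it is
$2$-pseudoconcave because its Levi forms are pulled back from $M$. Let $L'$ be
ample on $X'$. For large $m$, the sheaf $F=\pi_*L'^{m}$ is locally free and the
higher direct images vanish. Proper base change, \eqref{sheafcoh} and
Theorem~\ref{vanish}(b) give, for $j=0,1$,
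\[
H^j(M',L'^m)=H^j(M,F)=H^j(X,F)=H^j(X',L'^m).
\]
So $M'$ satisfies condition (c) of Theorem~\ref{vanish} with $r=1$. It is
therefore $1$-Lefschetz in $X'$, and the first case applies. This proves
(1)$\Rightarrow$(2).

\subsection{The converse}
Assume (2), and let $m$ be so large that $H^1(X,L^m)=0$. Let $X'$ be the bundle
of lines in $L^m\oplus\cO_X$. In a local frame of $L^m$, let $w=a/b$ be the
affine coordinate of the line through $(a,b)$. The divisor $\Sigma=\{w=0\}$ is
isomorphic to $X$ and has normal bundle $L^m$.

If $\phi\in H^0(M,L^m)$, then $\phi\,\partial/\partial w$ is a $CR$ section of
$T_{X'}|_{M'}$. It extends to $X'$, and the normal component of the extension
along $\Sigma$ extends $\phi$. Hence $H^0(M,L^m)=H^0(X,L^m)$.

Next let $\alpha$ be a closed $L^m$-valued $(0,1)$-form on $M$. The operator
\[
(a,b)\longmapsto(\opa_Ma-t\,b\,\alpha,\ \opa_Mb)
\]
makes $L^m\oplus\cO$ a $CR$ vector bundle $E_t$ on $M$. The bundles of lines in
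$E_t$ form a deformation $M'_t$ of $M'$. Locally $T^{0,1}M'_t$ is spanned by
\begin{equation}\label{fields}
\frac{\partial}{\partial\bar w}\qquad\text{and}\qquad
\bar Z+t\,\alpha(\bar Z)\frac{\partial}{\partial w},\quad\bar Z\in T^{0,1}M .
\end{equation}
This deformation is polarized by the dual of the tautological subbundle of
$E_t$, twisted by a large power of $L$. By stability there are $CR$ embeddings
$f_t:M'_t\to X'_t$, with $X_t'$ tending to $X'$ and $f_t$ to the inclusion.

The normal bundle of $\Sigma$ has no first cohomology. By Kodaira's stability
theorem \cite{K}, $X'_t$ therefore contains a smooth divisor $\Sigma_t$ tending
to $\Sigma$. For small $t$, transversality shows that $f_t^{-1}(\Sigma_t)$ is
the graph $\{w=u(x)\}$ of a smooth section $u$ of $L^m$ on $M$. Locally this
graph is the zero set of a $CR$ function $\Phi$ of $M'_t$ with $\Phi_w\neq0$.

By \eqref{fields}, $\Phi_{\bar w}=0$ and
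$\bar Z\Phi+t\,\alpha(\bar Z)\Phi_w=0$. Differentiating $\Phi(x,u(x))=0$ gives
$\bar Z\Phi+\Phi_w\bar Zu=0$. Hence $\opa_Mu=t\alpha$. Taking $t\neq0$, we see
that $\alpha$ is exact.

Thus $H^1(M,L^m)=0$ for all large $m$. By Theorem~\ref{vanish}, $M$ is
$1$-Lefschetz, and Theorem~\ref{stab} is proved. \qed

\subsection{Generic $CR$ submanifolds of Fano manifolds}
The canonical bundles $K_{M_t}$ of any deformation form a smooth family of $CR$
line bundles, and $K_{M_0}=K_X|_M$. So if $K_X$ or $K_X^{-1}$ is ample, every
deformation is polarized. Since ampleness is an open condition, we obtain:

\begin{thm}\label{Fano}
Let $X$ be a Fano manifold and $M\subset X$ a compact generic
$2$-pseudoconcave $CR$ submanifold which is $1$-Lefschetz. For every
deformation $\{M_t\}$ of $M$ and all small $t$, $M_t$ has a generic $CR$
embedding, close to the given one, in a Fano manifold $X_t$ close to $X$. The
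same holds with ``Fano'' replaced by ``canonically polarized''. \qed
\end{thm}

\end{document}
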